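\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\filt}{\mathscr{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\genA}{\mathcal{A}}
\newcommand{\genB}{\mathcal{B}}
\newcommand{\genD}{\mathcal{D}}
\newcommand{\genG}{\mathcal{G}}
\newcommand{\genL}{\mathcal{L}}
\newcommand{\jump}{\mathcal{J}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\hp}{\hat{\mathsf{p}}}
\newcommand{\PP}{\mathcal{P}}
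\newcommand{\hP}{\hat{\mathcal{P}}}
\newcommand{\mart}{\mathcal{M}}
\newcommand{\dfi}{\mathsf{m}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\begin{document}

\title{A Short Proof of the Fluctuation Theorem for the Loss From Default}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorem of Spiliopoulos, Sirignano
and Giesecke for a large credit portfolio with contagion and systematic risk.
Testing against exponential functions of the intensity reduces both the uniform
bound on the fluctuations and the uniqueness of their limit to Gronwall's
inequality for one scalar quantity. The proof lowers the required Sobolev order
from $11$ to $9$. It covers weights that decay more slowly than every
exponential, and an example shows that this restriction cannot be dropped.
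\end{abstract}

\maketitle

\section{Introduction}
The loss from default in a large pool of firms is close to a limit that depends
only on the risk common to all of them. For a pool of finite size one also
needs the error of this approximation. \citet{SSG} identified it in a model
whose default intensities follow square-root dynamics, respond to a systematic
factor $X$, and jump at every default. Their theorem says that the rescaled
fluctuations of the empirical measure converge, in the dual of a weighted
Sobolev space, to the unique solution of a linear stochastic evolution equation
with conditionally Gaussian noise.

This paper gives a simpler proof of that theorem. The difficulty is that the
coefficients are unbounded and that the diffusion degenerates at zero
intensity. The original argument meets it with an energy inequality in a
weighted Sobolev space of high order, derived term by term through integration
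by parts. It combines this inequality with a second, coupled particle system,
several Hilbert--Schmidt embeddings, and a previously established law of large
numbers.

None of these is needed here. We use two features of the model instead. First,
dividing an intensity by a stochastic exponential of $X$ removes the common
noise and leaves a square-root process with time-dependent coefficients. Its
backward equation carries exponential functions to exponential functions, and
the exponent solves a scalar Riccati equation. Growth and degeneracy cause no
trouble for these explicit solutions. Second, the names interact only through
their mean intensity. Testing against the explicit solutions therefore
expresses every Fourier coefficient of the fluctuation process through a noise
term and one scalar process, the fluctuation of the mean intensity. Gronwall's
inequality bounds that process, and Plancherel's theorem gives the Sobolev
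bound. The same computation without the noise term proves uniqueness.

Several ingredients come from earlier work. We keep the It\^o decomposition of
\citet{SSG} and the scheme of tightness, identification and uniqueness, which is
also that of \citet{FM} and \citet{KX}. The Riccati equation is the standard
tool for affine processes; see \citet{DPS}. \citet{GSS} use it to describe the
large pool limit of this model when the systematic exposure vanishes. Removing
a noise by its flow goes back to \citet{Doss} and \citet{Sussmann}. Testing
fluctuations against solutions of a backward equation is also a familiar
device, used by \citet{JT} and \citet{PW} among others, and \citet{WZZ} estimate
Sobolev norms of fluctuations one Fourier mode at a time.

We know of no other proof of the theorem, and the related central limit theorems
that we are aware of do not contain it. \citet{BKS} treat jump-diffusions with a
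common factor by a change of measure, which requires bounded coefficients and a
nondegenerate diffusion. \citet{PW} allow unbounded coefficients, but assume
uniform ellipticity and have neither jumps nor common noise. \citet{Nikolaev}
and \citet{SZ} study other particle systems with common noise. Like them, we
pass from pathwise uniqueness to uniqueness in law by the argument of
\citet{YW}.

Sections \ref{S:Model} and \ref{S:LLN} set up the model and its large pool
limit, and Section \ref{S:Main} states the theorem. Section \ref{S:Proof}
derives it from the results of Sections \ref{S:Sobolev}--\ref{S:Uniqueness}. The
appendix contains the example concerning the weights.

\section{Model and Assumptions}\label{S:Model}
Fix a horizon $T>0$. Let $V,W^1,W^2,\ldots$ be standard Brownian motions and
$\mathfrak e_1,\mathfrak e_2,\ldots$ standard exponential variables, all
independent. Write $(\VV_t)$ for the augmented filtration of $V$, and
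$\VV=\VV_T$. The systematic factor is a $(\VV_t)$-adapted solution of
\[
dX_t=b_0(X_t)dt+\sigma_0(X_t)dV_t,\qquad X_0=x_\circ .
\]
A name has a type
$\pp=(\alpha,\bar\lambda,\sigma,\beta^C,\beta^S)\in\PP=\R_+^4\times\R$ and an
intensity $\lambda\in\R_+=[0,\infty)$. We put
$\hp=(\pp,\lambda)\in\hP=\PP\times\R_+$. In a pool of $N$ names, the states
$\hp^n_t=(\pp^n,\lambda^n_t)$ evolve according to
\begin{equation}\label{E:main}
\begin{gathered}
d\lambda^n_t=-\alpha_n(\lambda^n_t-\bar\lambda_n)dt
+\sigma_n\sqrt{\lambda^n_t}\,dW^n_t+\beta^C_n\,dL^N_t
+\beta^S_n\lambda^n_t\,dX_t,\\
\dfi^n_t=\mathbf 1\Big\{\int_0^t\lambda^n_sds<\mathfrak e_n\Big\},\qquad
L^N_t=\frac1N\sum_{n=1}^N(1-\dfi^n_t).
\end{gathered}
\end{equation}
We omit the index $N$ from quantities attached to a single name. For the
construction of the system, see Section 3 of \citet{GSS}. The following two
conditions are those of \citet{SSG}, and are assumed throughout.

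\begin{condition}\label{A:initial}
The $\hp^n_0$ are i.i.d.\ and independent of $V$, $\{W^n\}$ and
$\{\mathfrak e_n\}$. Under their law $\nu$, all coordinates are bounded in
absolute value by a constant $K>0$.
\end{condition}

\begin{condition}\label{A:factor}
$\BE\int_0^T[b_0(X_s)^2+\sigma_0(X_s)^4]ds<\infty$.
\end{condition}

All states lie in $S=\PP_K\times\R_+$, where $\PP_K=[0,K]^4\times[-K,K]$. Let
$(\filt_t)$ be the filtration generated by the initial states, the Brownian
motions and the $\dfi^n$. No two names default together, and
\[
\mathcal N^n_t=1-\dfi^n_t-\int_0^t\lambda^n_s\dfi^n_sds
\]
is a martingale. Since $V$ is independent of the other inputs, $W^n$ and
$\mathcal N^n$ are also martingales in the larger filtration
$(\filt_t\vee\VV)$. To work there we must first remove the integral against
$X$. Set
\[
Z_t=Z_t(\pp)=\exp\Big(-\alpha t+\beta^S(X_t-x_\circ)
-\tfrac12(\beta^S)^2[X]_t\Big),\qquad a_t=\frac{\sigma^2}{2Z_t}.
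\]
Then $dZ=Z(-\alpha\,dt+\beta^SdX)$. With $Z$ and $a$ evaluated at $\pp^n$, the
process $y^n=\lambda^n/Z$ therefore satisfies
\begin{equation}\label{E:y}
dy^n_t=Z_t^{-1}\big(\alpha_n\bar\lambda_ndt+\beta^C_ndL^N_t\big)
+\sqrt{2a_ty^n_t}\,dW^n_t .
\end{equation}

\section{Law of large numbers}\label{S:LLN}
The surviving names are described by
$\mu^N_t=N^{-1}\sum_n\dfi^n_t\delta_{\hp^n_t}$. We recall from \citet{GSSS} the
definition of its limit $\bar\mu$. We will not use their convergence theorem.

Take one further name, with initial state of law $\nu$ and with its own Brownian
motion, these being independent of each other and of $V$. Let its intensity
$\lambda^*$ solve the first equation in \eqref{E:main} with $Q_tdt$ in place of
$dL^N_t$. Writing $\la f,\mu\ra=\int f\,d\mu$ and $\QQ(\hp)=\lambda$, we require
\begin{equation}\label{E:mubar}
\la f,\bar\mu_t\ra
=\BE\Big[f(\hp^*_t)\,e^{-\int_0^t\lambda^*_sds}\,\Big|\,\VV\Big],
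\qquad Q_t=\la\QQ,\bar\mu_t\ra .
\end{equation}
Exactly one continuous, nonnegative, $(\VV_t)$-adapted process $Q$ has this
property; Remark \ref{R:fixedpoint} gives a proof. Observe that
$\int_0^TQ_sds=1-\bar\mu_T(\hP)\le1$.

Let $C_0^\infty$ consist of the restrictions to $\hP$ of smooth, compactly
supported functions on $\R^6$. They need not vanish on the boundary of $\hP$.
With a prime denoting $\partial/\partial\lambda$, put
\begin{align*}
\genL_1f&=\tfrac12\sigma^2\lambda f''-\alpha(\lambda-\bar\lambda)f'-\lambda f,
&\genL_2f&=\beta^Cf',\\
\genL_3^xf&=\beta^Sb_0(x)\lambda f'
+\tfrac12(\beta^S)^2\sigma_0(x)^2\lambda^2f'',
&\genL_4^xf&=\beta^S\sigma_0(x)\lambda f'.
\end{align*}
It\^o's formula inside the expectation in \eqref{E:mubar} gives, for
$f\in C_0^\infty$,
\begin{equation}\label{E:LLN}
d\la f,\bar\mu_t\ra
=\la(\genL_1+Q_t\genL_2+\genL_3^{X_t})f,\bar\mu_t\ra dt
+\la\genL_4^{X_t}f,\bar\mu_t\ra dV_t .
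\end{equation}

\section{Main Result: Fluctuations Theorem}\label{S:Main}
The fluctuation process is $\Xi^N_t=\sqrt N(\mu^N_t-\bar\mu_t)$. Given
$J\in\N$ and weights $w,\rho$ on $\hP$, let $W^J_0=W^J_0(w,\rho)$ be the closure
of $C_0^\infty$ under
\[
\|f\|^2_{W^J_0}=\sum_{|j|\le J}\int_{\hP}w^2\rho^{2|j|}\,|D^jf|^2\,d\hp ,
\]
and let $W_0^{-J}$ be its dual.

\begin{condition}\label{A:weights}
The functions $w$ and $|\rho|$ are continuous and positive, and
\begin{enumerate}
\item[(a)] $|\rho(\hp)|\le C(1+|\hp|)$ for some $C$;
\item[(b)] for every $\eps>0$, the function $e^{-\eps\lambda}(1/w+1/|\rho|)$ is
bounded when $\pp$ stays in a bounded set.
\end{enumerate}
\end{condition}

The drift and the covariance of the limit are given by
\begin{align*}
\genG_{x,\mu}f&=\genL_1f+\genL_3^xf+\la\QQ,\mu\ra\genL_2f
+\la\genL_2f,\mu\ra\QQ,\\
\genB(f,g,\mu)&=\la\sigma^2\lambda f'g',\mu\ra
+\big\la\lambda\,(f-\la\genL_2f,\mu\ra)(g-\la\genL_2g,\mu\ra),\mu\big\ra .
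\end{align*}
Multiplying out the last product gives the five terms in the covariance formula
of \citet{SSG}.

\begin{theorem}\label{T:main}
Let $J\ge9$ and assume Condition \ref{A:weights}.
\begin{enumerate}
\item[(i)] The sequence $\{\Xi^N\}$ is relatively compact in
$D_{W_0^{-J}}[0,T]$. It converges in distribution, jointly with $V$ and
$\bar\mu$, to a continuous process $\bar\Xi$.
\item[(ii)] For every $f\in W^J_0$, almost surely and for all $t\le T$,
\begin{equation}\label{E:CLT}
\la f,\bar\Xi_t\ra=\la f,\bar\Xi_0\ra
+\int_0^t\la\genG_{X_s,\bar\mu_s}f,\bar\Xi_s\ra ds
+\int_0^t\la\genL_4^{X_s}f,\bar\Xi_s\ra dV_s+\la f,\bar\mart_t\ra .
\end{equation}
Here $\bar\mart$ is a distribution-valued martingale with continuous paths in
$W_0^{-J}$, and $[\la f,\bar\mart\ra]_t=\int_0^t\genB(f,f,\bar\mu_s)ds$. Given
$\VV$, it is centered Gaussian, and for $f,g\in W^J_0$,
\begin{equation}\label{E:cov}
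\mathrm{Cov}\big[\la f,\bar\mart_{t_1}\ra,\la g,\bar\mart_{t_2}\ra
\,\big|\,\VV\big]=\int_0^{t_1\wedge t_2}\genB(f,g,\bar\mu_s)ds .
\end{equation}
The initial value $\bar\Xi_0$ is independent of $(V,\bar\mart)$ and centered
Gaussian, with covariance $\la fg,\nu\ra-\la f,\nu\ra\la g,\nu\ra$.
\item[(iii)] Let $\|\QQ\|_{W^J_0}<\infty$, so that \eqref{E:CLT} makes sense as
an equation in $W_0^{-J}$. Then, given $V$, $\bar\Xi_0$ and $\bar\mart$, it has
only one solution in that space.
\end{enumerate}
\end{theorem}

Some of these terms need to be made precise. In (ii), the functions
$\genG_{x,\mu}f$ and $\genL^x_4f$ may lie outside $W^J_0$; we show that
$\bar\Xi_s$ extends to a larger space that contains them. That $\bar\mart$ is a
distribution-valued martingale means that $\la f,\bar\mart\ra$ is a martingale
for $f\in C_0^\infty$. For general $f\in W^J_0$ it is a local martingale, and a
martingale given $\VV$. Since $\bar\mu$ is adapted, the conditional law of
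$\bar\mart$ on $[0,t]$ is the same given $\VV_t$ as given $\VV$. In (iii), a
solution is a $W_0^{-J}$-valued process $\Xi$, progressively measurable in a
filtration for which $V$ is a Brownian motion, that satisfies \eqref{E:CLT} for
$f\in C_0^\infty$ and for which
\begin{equation}\label{E:gamma}
\int_0^T\gamma_s\|\Xi_s\|^2_{W_0^{-J}}\,ds<\infty\quad\text{a.s.},
\qquad\text{where }\gamma_s=1+|b_0(X_s)|+\sigma_0(X_s)^2 .
\end{equation}
Every process with paths in $D_{W_0^{-J}}[0,T]$ satisfies \eqref{E:gamma}.

\begin{remark}\label{R:weights}
Theorem 4.1 of \citet{SSG} is stated for $J>10$ and smooth weights such that
\begin{equation}\label{E:SSGweights}
\rho^{k-1}D^k\rho\quad\text{and}\quad w^{-1}\rho^kD^kw
\quad\text{are bounded for }k\le J .
\end{equation}
We keep only the consequence (a) of this hypothesis. It implies neither (b) nor
$\|\QQ\|_{W^J_0}<\infty$, and we state these because the theorem cannot do
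without them. If $\QQ$ has infinite norm, the term $\la\QQ,\Xi_s\ra$ in
\eqref{E:CLT} is undefined on $W_0^{-J}$. If weights satisfying
\eqref{E:SSGweights} and $\inf|\rho|>0$ violate (b), there is a model in which
$\Xi^N_T$ does not even belong to $W_0^{-J}$; see Proposition \ref{P:sharp}.

The original proof relies on restrictions of both kinds. Its Lemmas 7.2 and 9.3
use that $\QQ$ has finite norm, and it controls integrals of $(w\rho)^{-2}$ by
polynomial moments. The weights proposed there, $\rho=(1+|\hp|^2)^{1/2}$ and
$w=(1+|\hp|^2)^\beta$ with $\beta<-J$, satisfy all our hypotheses. So do
$\rho=1$ and $w=\exp(-(1+|\hp|^2)^{1/4})$, for which every polynomial is a test
function. Taking $f=1$ gives the fluctuations of the loss
$L^N=1-\la1,\mu^N\ra$.
\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:Proof}
We write down the equation for $\Xi^N$ and then pass to the limit, quoting the
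results of the next four sections. Those sections use nothing from this one
beyond \eqref{E:prelimit} and what precedes it.

We adopt two conventions. First, we assume from now on that
$\|\QQ\|_{W^J_0}<\infty$. For (i) and (ii) this costs nothing. Indeed, replacing
$w$ by $\min\{w,(1+|\hp|)^{-5}\}$ preserves Condition \ref{A:weights}, gives
$\QQ$ a finite norm, and produces a dual space that embeds continuously in the
original one. Second, estimates are made on the events
\[
\Omega_\kappa=\Big\{\sup_{t\le T}|X_t|+\int_0^T\gamma_s^2ds\le\kappa\Big\}
\in\VV ,
\]
whose probabilities increase to one as $\kappa\to\infty$. We write
$\|\xi\|_{L^m}=\BE[|\xi|^m;\Omega_\kappa]^{1/m}$. Constants $C$ are
deterministic. They may depend on $\kappa$, $K$, $T$ and the weights, but not on
$N$ or on time. On $\Omega_\kappa$ we have $1/C\le Z_t(\pp)\le C$ for
$\pp\in\PP_K$.

A default of name $n$ at time $s$ changes $\la f,\mu^N\ra$ by
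$\jump^n_{s-}[f]/N$, where
\begin{equation}\label{E:jump}
\jump^n_s[f]=\sum_{k\ne n}\dfi^k_s
\Big\{f\Big(\pp^k,\lambda^k_s+\frac{\beta^C_k}N\Big)-f(\hp^k_s)\Big\}-f(\hp^n_s)
=\la\genL_2f,\mu^N_s\ra-f(\hp^n_s)+\frac{r^n_s[f]}N .
\end{equation}
The last equality defines $r^n_s[f]$. With
$R^N_s[f]=N^{-1}\sum_n\lambda^n_s\dfi^n_sr^n_s[f]$, the compensator of these
jumps has density
\begin{equation}\label{E:comp}
\la\QQ,\mu^N_s\ra\la\genL_2f,\mu^N_s\ra-\la\lambda f,\mu^N_s\ra+N^{-1}R^N_s[f].
\end{equation}
Put $q^N_s=\la\QQ,\Xi^N_s\ra$ and
\begin{equation}\label{E:mart}
\la f,\mart^N_t\ra=\frac1{\sqrt N}\sum_{n=1}^N\int_0^t
\Big(\dfi^n_s\sigma_n\sqrt{\lambda^n_s}\,f'(\hp^n_s)\,dW^n_s
+\jump^n_{s-}[f]\,d\mathcal N^n_s\Big).
\end{equation}
For $f\in C_0^\infty$, It\^o's formula together with \eqref{E:comp} and
\eqref{E:LLN} gives
\begin{equation}\label{E:prelimit}
\begin{aligned}
\la f,\Xi^N_t\ra={}&\la f,\Xi^N_0\ra
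+\int_0^t\la\genG_{X_s,\bar\mu_s}f,\Xi^N_s\ra ds
+\int_0^t\la\genL_4^{X_s}f,\Xi^N_s\ra dV_s+\la f,\mart^N_t\ra\\
&+\frac1{\sqrt N}\int_0^t\big(\la\genL_2f,\Xi^N_s\ra q^N_s+R^N_s[f]\big)ds .
\end{aligned}
\end{equation}

Section \ref{S:Sobolev} introduces Hilbert spaces $H_9\subset H_8\subset H_6$ of
test functions, all containing $\QQ$, whose duals satisfy
$H_{-6}\subset H_{-8}\subset H_{-9}\subset W_0^{-J}$. The main estimate, Lemma
\ref{L:key}, is
\begin{equation}\label{E:key}
\BE\big[\|\Xi^N_t\|_{-6}^4;\Omega_\kappa\big]\le C .
\end{equation}

\subsection*{Limit points}
By Lemma \ref{L:tight}, $\Xi^N$ and $\mart^N$ are tight in $D_{H_{-9}}[0,T]$,
with continuous limit points. Let $(V,\bar\Xi,\bar\mart)$ be the limit of
$(V,\Xi^N,\mart^N)$ along a subsequence. The law of $V$ does not depend on $N$.
By Lusin's theorem, the convergence thus holds jointly with any measurable
functional of $V$, such as $X$, $\bar\mu$ or the indicator of an event in $\VV$.
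Independence is preserved under weak limits, so $V$ is a Brownian motion in the
filtration of $(V,\bar\Xi,\bar\mart)$. The classical central limit theorem gives
the law of $\bar\Xi_0$.

\subsection*{The martingale}
Let $f\in C_0^\infty$. By Taylor's formula, $r^n_s[f]$ and $\jump^n_s[f]$ are
bounded by a constant $C_f$. The predictable variation of $\la f,\mart^N\ra$ in
$(\filt_t\vee\VV)$ has density
\[
\frac1N\sum_{n=1}^N\lambda^n_s\dfi^n_s
\big(\sigma_n^2f'(\hp^n_s)^2+\jump^n_s[f]^2\big)
=\genB(f,f,\mu^N_s)+O(N^{-1})\la\QQ,\mu^N_s\ra .
\]
On $\Omega_\kappa$, where $Q\le C$ by Lemma \ref{L:tail}, this differs from
$\genB(f,f,\bar\mu_s)$ by at most $C_fN^{-1/2}(1+\|\Xi^N_s\|_{-6})$. The
difference tends to zero in $L^1$ by \eqref{E:key}. Moreover,
$\la f,\mart^N_t\ra$ is bounded in $L^8$ by Lemma \ref{L:noise}. The martingale
identities therefore pass to the limit. On each $\Omega_\kappa$, the process
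$\la f,\bar\mart\ra$ is a continuous martingale with quadratic variation
$A_t=\int_0^t\genB(f,f,\bar\mu_s)ds$, in the filtration generated by $\VV$ and
$(\bar\Xi,\bar\mart)$. Since $\genB(f,f,\bar\mu_s)$ is at most a constant times
$Q_s$, the variable $A_T$ is bounded, and we may drop the restriction to
$\Omega_\kappa$.

Now $\exp(i\la f,\bar\mart\ra+A/2)$ is a martingale and $A$ is
$\VV$-measurable. Hence, given $\VV$ and the past of $(\bar\Xi,\bar\mart)$ up to
time $s$, the increment $\la f,\bar\mart_t-\bar\mart_s\ra$ is centered Gaussian
with variance $A_t-A_s$. By linearity in $f$ and iteration in time, $\bar\mart$
is, given $\VV$, a Gaussian process with independent increments and covariance
\eqref{E:cov}, and it is independent of $\bar\Xi_0$. These statements extend to
$f\in W^J_0$ by density, since $\genB(f,f,\bar\mu_s)\le C\|f\|^2_{W^J_0}$ on
$\Omega_\kappa$ by Lemmas \ref{L:spaces} and \ref{L:tail}.

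\subsection*{The equation}
For $f\in C_0^\infty$ we have $|R^N_s[f]|\le C_f\la\QQ,\mu^N_s\ra$, so the last
term of \eqref{E:prelimit} vanishes in probability by \eqref{E:key}. The other
integrals are sums of terms $\int\la g,\Xi^N_s\ra dY_s$. Here
$g\in C_0^\infty\cup\{\QQ\}$, and $Y$ is a continuous $(\VV_t)$-semimartingale
that does not depend on $N$. For such a fixed integrator, joint convergence of
integrand and integrator in the Skorokhod topology implies joint convergence of
the integrals \citep[Theorem 2.2]{KP}. This proves \eqref{E:CLT} for
$f\in C_0^\infty$.

The norm $\|\cdot\|_{-6}$ is lower semicontinuous on $H_{-9}$, so $\bar\Xi$
inherits \eqref{E:key}, and $\int_0^T\|\bar\Xi_s\|_{-6}^4ds<\infty$ almost
surely. By Lemma \ref{L:spaces} and $\gamma\in L^2[0,T]$, every term of
\eqref{E:CLT} is then defined for $f\in W^J_0$, and is continuous in $f$ for
uniform convergence in probability. This proves (ii).

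\subsection*{Uniqueness of the limit}
Part (iii) is Theorem \ref{T:unique}. We have determined the law of
$U=(V,\bar\Xi_0,\bar\mart)$. We have also found the conditional law of $U$ given
the past of $(U,\bar\Xi)$ up to time $s$, and it depends only on the past of
$U$. Equivalently, the conditional law of $\bar\Xi|_{[0,s]}$ given $U$ depends
only on $U|_{[0,s]}$. Realize two limit points on one space with the same $U$,
conditionally independent given $U$. The pair then has the same property, so $V$
is a Brownian motion in the joint filtration. By (iii) the two processes
coincide. All limit points thus have the same law, which proves (i). \qed

\section{The auxiliary Sobolev spaces}\label{S:Sobolev}
Let $v=w\min\{1,|\rho|\}^9$. For $k=6,8,9$, let $H_k$ be the closure of the
restrictions to $S$ of functions in $C_0^\infty$ under
\[
\|f\|_k^2=\sum_{|j|\le k}\int_Sv^2(1+\lambda)^{2(k-9)}|D^jf|^2\,d\hp .
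\]
Its dual is $H_{-k}$, with norm $\|\cdot\|_{-k}$. For $\delta>0$, put
$|f|_\delta=\sup_Se^{-\delta\lambda}(|f|+|f'|+|f''|)$.

\begin{lemma}\label{L:spaces}
\begin{enumerate}
\item[(i)] Restriction to $S$ maps $W^J_0$ boundedly into $H_9$. The embedding
$H_9\subset H_8$ is compact, and hence so is $H_{-8}\subset H_{-9}$.
\item[(ii)] The operators $\genL_1$, $\genL_2$, $\genL_3^x$, $\genL_4^x$ map
$H_8$ into $H_6$, with norms at most $C$, $C$, $C(|b_0(x)|+\sigma_0(x)^2)$ and
$C|\sigma_0(x)|$, respectively.
\item[(iii)] Let $\delta>0$, and let $e_z(\hp)=e^{\delta\lambda+iz\cdot\hp}$ for
$z\in\R^6$. Then $|f|_\delta\le C_\delta\|f\|_6$, and every signed measure $\xi$
on $S$ with $\int e^{\delta\lambda}d|\xi|<\infty$ satisfies
\[
\|\xi\|_{-6}^2\le C_\delta\int_{\R^6}\frac{|\la e_z,\xi\ra|^2}{(1+|z|)^{12}}\,dz.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $v\le w|\rho|^k$ for $0\le k\le9$. The region $\lambda>r$
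contributes at most $(1+r)^{-2}\|f\|_9^2$ to $\|f\|_8^2$, and Rellich's theorem
applies on the remaining bounded box.

(ii) The operators have order at most two, and their coefficients are
polynomials in $\hp$ of degree at most two in $\lambda$.

(iii) By Condition \ref{A:weights}(b), $e^{-\delta\lambda}f$ has norm at most
$C_\delta\|f\|_6$ in the unweighted Sobolev space of order $6$ on $S$. Since $S$
is a product of intervals, this function extends to $\R^6$ with comparable norm
\citep[Chapter VI, Theorem 5]{Stein}. Fourier inversion and Plancherel's theorem
give
\[
f=\int c(z)e_z\,dz\quad\text{on }S,\qquad
\int(1+|z|)^{12}|c(z)|^2dz\le C_\delta\|f\|_6^2 .
\]
Both claims follow from the Cauchy--Schwarz inequality, because
$|e_z|_\delta\le C_\delta(1+|z|)^2$ and $(1+|z|)^{-8}$ is integrable on $\R^6$.
\end{proof}

Let $\TT$ be the set of smooth functions on $\hP$ that vanish for $\pp$ outside
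a bounded set and that decay, with all derivatives, faster than every power of
$\lambda$.

\begin{lemma}\label{L:cutoff}
Let $\chi\in\TT$ with $\chi(0)=1$, and let $f$ be smooth with
$\|f\|_{W^J_0}<\infty$. Then $\chi(\eta\,\cdot)f\to f$ in this norm as
$\eta\downarrow0$. In particular, $\QQ\in W^J_0$ and $\TT\subset W^J_0$.
\end{lemma}

\begin{proof}
By Condition \ref{A:weights}(a), the functions
$\rho^{|j|}D^j[\chi(\eta\,\cdot)-1]$ are bounded uniformly in $\eta\le1$, and
they tend to zero pointwise. Apply the Leibniz rule and dominated convergence.
Taking $\chi\in C_0^\infty$ shows that $f\in W^J_0$. Finally, functions in $\TT$
have finite norm, by (a) and because $\int w^2\lambda^2d\hp<\infty$.
\end{proof}

\section{Exponential test functions}\label{S:Exponential}
We begin with the tails of the intensities. Let
$\Lambda_n=\sup_{t\le T}\lambda^n_t$ and $\Lambda_*=\sup_{t\le T}\lambda^*_t$.

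\begin{lemma}\label{L:tail}
There is $\eps>0$, depending only on $\kappa$, $K$ and $T$, such that
$\BE[e^{48\eps\Lambda_n}\,|\,\VV]\le C$ on $\Omega_\kappa$, and likewise for
$\Lambda_*$. In particular, $Q_t\le C$ and
$\la e^{3\eps\lambda},\bar\mu_t\ra\le C$ on $\Omega_\kappa$.
\end{lemma}

\begin{proof}
The function $\vartheta_t=(1+\int_0^ta_sds)^{-1}$ satisfies
$\dot\vartheta=-a\vartheta^2$. By \eqref{E:y},
\[
Y_t=\exp\Big(\vartheta_ty^n_t
-\int_0^t\vartheta_sZ_s^{-1}(\alpha_n\bar\lambda_nds+\beta^C_ndL^N_s)\Big)
\]
is a positive local martingale in $(\filt_t\vee\VV)$, and $Y_0\le e^K$. Hence
$\BP(\sup_t\log Y_t>r\,|\,\VV)\le e^{K-r}$. Since $L^N\le1$, we have
$\Lambda_n\le C(1+\sup_t\log Y_t)$ on $\Omega_\kappa$, and the claim follows.
The same argument applies to $\lambda^*$, because $\int_0^TQ_sds\le1$.
\end{proof}

We fix this $\eps$. In the variable $y=\lambda/Z_s$, the name $\hp^*$, killed at
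its default, has the generator
\[
\genA_s=a_sy\,\partial_y^2+Z_s^{-1}(\alpha\bar\lambda+\beta^CQ_s)\,\partial_y
-Z_sy .
\]
Write $(\Pi_sh)(\pp,\lambda)=h(\pp,\lambda/Z_s)$. We call $(F_s)_{s\le t}$ a
\emph{backward solution} if $F_s=\Pi_sh_s$, where $h$ is $\VV$-measurable, is
$C^{1,2}$ in $(s,y)$, and solves $\partial_sh_s+\genA_sh_s=0$. Multiplying a
backward solution by a function of $\pp$ gives another one. For $t\le T$ and
$u\in\mathbb C$, consider the Riccati equation
\begin{equation}\label{E:Riccati}
-\dot\theta_s=a_s\theta_s^2-Z_s,\qquad\theta_t=uZ_t ,
\end{equation}
and put $\psi_s=\theta_s/Z_s$. Substitution shows that
\begin{equation}\label{E:F}
F^{t,u}_s(\hp)=\exp\Big(\psi_s\lambda
+\int_s^t(\alpha\bar\lambda+\beta^CQ_r)\psi_r\,dr\Big)
\end{equation}
is a backward solution with terminal value $e^{u\lambda}$. Consequently
$\partial_uF^{t,u}$ is a backward solution with terminal value
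$\lambda e^{u\lambda}$.

\begin{lemma}\label{L:Riccati}
\begin{enumerate}
\item[(i)] If $\re u<0$, then for every $\pp\in\PP$ the solution of
\eqref{E:Riccati} exists on $[0,t]$ and has negative real part.
\item[(ii)] There is $\delta\in(0,\eps]$, depending only on $\kappa$, $K$ and
$T$, with the following property. On $\Omega_\kappa$, if $\re u\le\delta$, the
solution exists on $[0,t]$ for $\pp\in\PP_K$, and
$|F^{t,u}_s|_\eps\le C(1+|u|)^2$.
\item[(iii)] On $\Omega_\kappa$, for real $u\in[-1,0]$, we have
$|\partial_uF^{t,u}_s|_\eps\le C$ and
$\sup_S|\genL_2\partial_uF^{t,u}_s|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=\re\theta$, equation \eqref{E:Riccati} gives
\[
-\dot x\le ax^2,\qquad-\frac d{ds}|\theta|^2=2ax|\theta|^2-2Zx .
\]
By comparison, $x_s\le x_t/(1-x_t\int_s^ta_rdr)$ as long as the denominator is
positive. So $x$ stays negative if $\re u<0$, and nonpositive if $\re u\le0$. In
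case (ii), for $\delta$ small, we get $x_s\le2\delta Z_t$ and hence
$\re\psi_s\le\eps$. With $x$ bounded above, the second relation and Gronwall's
inequality exclude explosion, and in case (ii) they give
$|\psi_s|\le C(1+|u|)$. Parts (i) and (ii) follow, since
$\alpha\bar\lambda+\beta^CQ$ is nonnegative and has bounded integral.

In case (iii), $-C\le\psi\le0$ and
$\partial_u\theta_s=Z_t\exp(2\int_s^ta_r\theta_rdr)\in(0,Z_t]$. Thus
$\partial_uF^{t,u}_s=(c_1\lambda+c_2)e^{\psi_s\lambda}$, where $c_1$ and $c_2$
are bounded by $C$ and do not depend on $\lambda$. Its first two derivatives in
$\lambda$ are bounded because $|\psi_s|\lambda e^{\psi_s\lambda}\le1$.
\end{proof}

If $F$ is a backward solution, then $F_s(\hp^*_s)\exp(-\int_0^s\lambda^*_rdr)$
is a local martingale given $\VV$. If also $\sup_s|F_s|_\eps$ is bounded on
$\Omega_\kappa$, this process is dominated there by a multiple of
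$e^{\eps\Lambda_*}$. Therefore
\begin{equation}\label{E:mean}
\la F_t,\bar\mu_t\ra=\la F_0,\nu\ra\qquad\text{on }\Omega_\kappa .
\end{equation}

\begin{remark}\label{R:fixedpoint}
This section used only that $Q$ is continuous, nonnegative and
$(\VV_t)$-adapted, with $\int_0^TQ_sds\le1$. For any such input $Q$, define
$\bar\mu$ by the first formula in \eqref{E:mubar} and let
$\Psi(Q)_t=\la\QQ,\bar\mu_t\ra$. By \eqref{E:mean},
$\Psi(Q)_t=\la\partial_uF^{t,0}_0,\nu\ra$. The two expressions show that
$\Psi(Q)$ belongs to the same class. Formula \eqref{E:F}, with $\psi\le0$, gives
$|\Psi(Q)_t-\Psi(\tilde Q)_t|\le C\int_0^t|Q_s-\tilde Q_s|ds$ on
$\Omega_\kappa$. Picard iteration yields the unique fixed point required in
Section \ref{S:LLN}.
\end{remark}

\section{Tightness and continuity}\label{S:Tightness}
All error terms are controlled by $\Gamma=N^{-1}\sum_ne^{3\eps\Lambda_n}\ge1$.
By Jensen's inequality and Lemma \ref{L:tail}, $\|\Gamma\|_{L^{16}}\le C$.
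Taylor's formula in \eqref{E:jump} gives
\begin{equation}\label{E:Gamma}
\begin{gathered}
|\jump^n_s[f]|+|r^n_s[f]|\le C(\Gamma+e^{\eps\Lambda_n})|f|_\eps,\\
|R^N_s[f]|\le C\Gamma^2|f|_\eps,\qquad
|\la\genL_2f,\mu^N_s\ra|\le C\Gamma|f|_\eps .
\end{gathered}
\end{equation}
Let $(F_s)_{s\le t}$ be a $\VV$-measurable family of test functions, continuous
in $s$. We write $\int_0^t\la F_s,d\mart^N_s\ra$ for \eqref{E:mart} with $F_s$
in place of $f$, the integrals being taken in $(\filt_s\vee\VV)$.

\begin{lemma}\label{L:noise}
If $\sup_s|F_s|_\eps\le1$ on $\Omega_\kappa$, then each of the three terms of
\[
I^N_t[F]=\la F_0,\Xi^N_0\ra+\int_0^t\la F_s,d\mart^N_s\ra
+\frac1{\sqrt N}\int_0^tR^N_s[F_s]\,ds
\]
has $L^8$ norm at most $C$.
\end{lemma}

\begin{proof}
Given $\VV$, the first term is $N^{-1/2}$ times a sum of $N$ independent,
centered, bounded variables. Each name defaults at most once and no two default
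together, so the quadratic variation of the second term is at most
\[
\frac CN\sum_{n=1}^N\Big(\Lambda_ne^{2\eps\Lambda_n}
+(\Gamma+e^{\eps\Lambda_n})^2\Big)\le C\Gamma^2 .
\]
The Burkholder--Davis--Gundy inequality bounds both terms. The third is at most
$C\Gamma^2$ in absolute value.
\end{proof}

We can now prove the main estimate.

\begin{lemma}\label{L:key}
For all $N$ and $t\le T$, $\BE[\|\Xi^N_t\|_{-6}^4;\Omega_\kappa]\le C$.
\end{lemma}

\begin{proof}
Let $F_s=\Pi_sh_s$ be a backward solution with $\sup_s|F_s|_\eps$ bounded on
$\Omega_\kappa$. Apply It\^o's formula to
$\la F_s,\mu^N_s\ra=N^{-1}\sum_n\dfi^n_sh_s(\pp^n,y^n_s)$, using \eqref{E:y} and
\eqref{E:comp}. The backward equation cancels all of the drift except
\[
\big(\la\QQ,\mu^N_s\ra-Q_s\big)\la\genL_2F_s,\mu^N_s\ra+N^{-1}R^N_s[F_s].
\]
Subtract \eqref{E:mean} and multiply by $\sqrt N$. On $\Omega_\kappa$ we obtain
\begin{equation}\label{E:Duhamel}
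\la F_t,\Xi^N_t\ra=I^N_t[F]+\int_0^t\la\genL_2F_s,\mu^N_s\ra\,q^N_s\,ds .
\end{equation}

First take $F=\partial_uF^{t,0}$. The left side is then $q^N_t$, and
$|\la\genL_2F_s,\mu^N_s\ra|\le C$ by Lemma \ref{L:Riccati}(iii). Hence
\[
\|q^N_t\|_{L^8}\le C+C\int_0^t\|q^N_s\|_{L^8}\,ds .
\]
For fixed $N$ these norms are bounded, since $|q^N_t|\le C\sqrt N\,\Gamma$.
Gronwall's inequality gives $\|q^N_t\|_{L^8}\le C$.

Next let $\delta$ be as in Lemma \ref{L:Riccati}(ii). For
$z=(z_1,z_2)\in\R^5\times\R$ take $F=e^{iz_1\cdot\pp}F^{t,\delta+iz_2}$, so that
$F_t=e_z$. By \eqref{E:Duhamel}, \eqref{E:Gamma} and H\"older's inequality,
\[
\|\la e_z,\Xi^N_t\ra\|_{L^4}
\le C(1+|z|)^2\Big(1+\int_0^t\|\Gamma\|_{L^8}\|q^N_s\|_{L^8}\,ds\Big)
\le C(1+|z|)^2 .
\]
Lemma \ref{L:spaces}(iii) and Minkowski's inequality now bound the $L^2$ norm of
$\|\Xi^N_t\|_{-6}^2$ by $C\int_{\R^6}(1+|z|)^{-8}dz$, which is finite.
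\end{proof}

\begin{lemma}\label{L:tight}
The sequences $\{\Xi^N\}$ and $\{\mart^N\}$ are tight in $D_{H_{-9}}[0,T]$, and
their limit points have continuous paths.
\end{lemma}

\begin{proof}
We use the criterion of \citet{Aldous}; see also \citet{JM}. It suffices that
the paths stay in a compact set with probability close to one, uniformly in $N$,
and that the increments over $[\tau_N,(\tau_N+h_N)\wedge T]$ vanish in
probability, for all stopping times $\tau_N\le T$ and numbers $h_N\downarrow0$.

By Lemma \ref{L:spaces}, equations \eqref{E:mart} and \eqref{E:prelimit} exhibit
$\mart^N$ and $\Xi^N$ as $(\filt_t)$-semimartingales in $H_{-8}$. For either
process, let $A^N$ be the variation of the drift plus the trace of the
predictable variation of the martingale part. By \eqref{E:Gamma}, the trace for
$\mart^N$ has density at most
$CN^{-1}\sum_n\Lambda_n(\Gamma+e^{\eps\Lambda_n})^2\le C\Gamma^3$. Estimating
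the other terms by Lemmas \ref{L:spaces} and \ref{L:tail}, we find on
$\Omega_\kappa$ that
\[
\dot A^N_s\le C\gamma_s\zeta^N_s,\qquad\text{where }
\zeta^N_s=\Gamma^3+\|\Xi^N_s\|_{-6}^2 .
\]
By Lemma \ref{L:key}, $\BE[\int_0^T(\zeta^N_s)^2ds;\Omega_\kappa]\le C$, while
$\gamma\in L^2[0,T]$ does not depend on $N$. Apply the Cauchy--Schwarz
inequality and let $\kappa\to\infty$. It follows that $A^N_T$ is bounded in
probability, and that the increments of $A^N$ over the intervals above vanish in
probability.

Lenglart's inequality states that a locally square integrable martingale $M$ in
a Hilbert space, started at zero, satisfies
$\BP(\sup_t\|M_t\|\ge r)\le b/r^2+\BP(\operatorname{tr}\la M\ra_T\ge b)$ for all
$r,b>0$. Hence the increments of the process itself vanish in probability.
Using Lemma \ref{L:key} at $t=0$, we also see that the supremum of its
$H_{-8}$ norm is bounded in probability. Balls of $H_{-8}$ are relatively
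compact in $H_{-9}$, so the criterion applies.

For $f\in C_0^\infty$, the jumps of $\la f,\Xi^N\ra$ and $\la f,\mart^N\ra$ are
at most $C_fN^{-1/2}$. Letting $f$ run through a countable dense set shows that
the limit points have no jumps.
\end{proof}

\section{Uniqueness}\label{S:Uniqueness}
We now derive \eqref{E:Duhamel} for the difference of two solutions, where it
has no noise term.

\begin{theorem}\label{T:unique}
Two solutions of \eqref{E:CLT} in $W_0^{-J}$, in a common filtration and with
the same $V$, $\bar\Xi_0$ and $\bar\mart$, are indistinguishable.
\end{theorem}

\begin{proof}
Let $\Phi$ be their difference and $q_s=\la\QQ,\Phi_s\ra$. With
$\genD=\beta^S\lambda\,\partial_\lambda$, we have $\Phi_0=0$ and, for
$f\in C_0^\infty$,
\begin{equation}\label{E:Phi}
\begin{aligned}
d\la f,\Phi_s\ra={}&\big(\la(\genL_1+Q_s\genL_2)f,\Phi_s\ra
+\la\genL_2f,\bar\mu_s\ra q_s\big)ds\\
&+\la\genD f,\Phi_s\ra dX_s
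+\tfrac12\la(\genD^2-\beta^S\genD)f,\Phi_s\ra d[X]_s .
\end{aligned}
\end{equation}

We first remove $X$. Fix a compact box $B\subset\PP$, and let $\TT_B$ consist of
the functions in $\TT$ that vanish for $\pp\notin B$. It is a separable
Fr\'echet space under the Hilbert norms
$(\sum_{|j|\le k}\int(1+\lambda)^{2k}|D^jf|^2d\hp)^{1/2}$, $k\in\N$. It embeds
continuously in $W^J_0$, the differential operators in \eqref{E:Phi} act
continuously on it, and its compactly supported elements are dense. So, for $k$
large, \eqref{E:Phi} and \eqref{E:gamma} make $\Phi$ an It\^o process in the dual
of the completion of $\TT_B$ under the $k$-th norm. For $h\in\TT_B$, the function
$f_s=\Pi_sh$ depends smoothly on $(s,X_s,[X]_s)$ as an element of that
completion, and
\[
df_s=\alpha\lambda f_s'\,ds-\genD f_s\,dX_s
+\tfrac12(\genD^2+\beta^S\genD)f_s\,d[X]_s .
\]
Apply the product rule for It\^o processes in a Hilbert space. The cross
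variation is $-\la\genD^2f_s,\Phi_s\ra d[X]_s$, so all terms in $dX$ and $d[X]$
cancel. Since
$(\genL_1+\alpha\lambda\partial_\lambda+Q_s\genL_2)\Pi_s=\Pi_s\genA_s$, what
remains is
\begin{equation}\label{E:pathwise}
\la\Pi_th,\Phi_t\ra=\int_0^t\big(\la\Pi_s\genA_sh,\Phi_s\ra
+\la\genL_2\Pi_sh,\bar\mu_s\ra q_s\big)ds .
\end{equation}
Both sides are continuous in $h\in\TT_B$. Outside a single null set,
\eqref{E:pathwise} therefore holds for all $t$ and all $h\in\TT$. Fix a sample
point for which it holds, which satisfies \eqref{E:gamma}, and which lies in some
$\Omega_\kappa$. The rest of the argument is deterministic.

If $h$ is replaced by a $C^1$ curve $s\mapsto h_s\in\TT_B$, the ordinary product
rule adds $\la\Pi_s\partial_sh_s,\Phi_s\ra$ to the integrand in
\eqref{E:pathwise}. Let $g(\pp)$ be smooth with compact support, and let
$\re u<0$. The solution $\theta$ of \eqref{E:Riccati} is smooth in $\pp$. By
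Lemma \ref{L:Riccati}(i), its real part has a negative maximum on
$[0,t]\times\operatorname{supp}g$. Hence $gF^{t,u}_s=\Pi_sh_s$ for such a curve,
and the backward equation gives
\begin{equation}\label{E:Duhamel2}
\la ge^{u\lambda},\Phi_t\ra
=\int_0^t\la g\,\genL_2F^{t,u}_s,\bar\mu_s\ra\,q_s\,ds .
\end{equation}
Differentiate in $u$ at $u=-\eta\in(-1,0)$. Since $\bar\mu_s$ is carried by $S$,
Lemma \ref{L:Riccati}(iii) justifies this and yields
\[
|\la g\lambda e^{-\eta\lambda},\Phi_t\ra|\le C\sup|g|\int_0^t|q_s|\,ds .
\]
Take $g=g_0(\eta\,\cdot)$ with $g_0(0)=1$ and let $\eta\downarrow0$. By Lemma
\ref{L:cutoff} with $\chi=g_0e^{-\lambda}$, the left side tends to $|q_t|$.
Gronwall's inequality gives $q=0$.

By \eqref{E:Duhamel2}, $\Phi_t$ now annihilates $ge^{-\lambda+iz\cdot\hp}$ for
all $g$ and all $z\in\R^6$. Let $f\in C_0^\infty$, and choose $g$ equal to one on
its support. Fourier inversion of $e^\lambda f$ gives
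$f=\int c(z)\,ge^{-\lambda+iz\cdot\hp}dz$ with $c$ rapidly decreasing. The
integral converges in $W^J_0$, because the norm of $ge^{-\lambda+iz\cdot\hp}$
grows polynomially in $z$. Thus $\la f,\Phi_t\ra=0$, and so $\Phi_t=0$.
\end{proof}

\appendix
\section{Exponentially decaying weights}
The following proposition shows that Condition \ref{A:weights}(b) is not an
artifact of our method. It applies, for instance, to $\rho=1$ and
$w=e^{-c\lambda}$ with any $c>0$.

\begin{proposition}\label{P:sharp}
Let $w>0$ and $\rho$ satisfy \eqref{E:SSGweights}, with $\inf|\rho|>0$. If
Condition \ref{A:weights}(b) fails, then there is a homogeneous pool with
$\beta^C=\beta^S=0$ in which $\Xi^N_T\notin W_0^{-J}$ almost surely, for every
$N$.
\end{proposition}

\begin{proof}
The hypotheses imply that $\log w$ is Lipschitz and that $\rho$ grows at most
linearly. As (b) fails, there are $c>0$ and $\ell_k\to\infty$ with the following
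property: for each fixed $\pp$, we have $w\le C_\pp e^{-c\ell_k}$ on the unit
ball of $\hP$ around $(\pp,\ell_k)$.

Let all names start from $\lambda=0$ with the type $\pp=(1,b,\sqrt{2b},0,0)$,
where $b>0$. Then \eqref{E:Riccati} becomes $-\dot\psi=b\psi^2-\psi-1$. For
$t=T$ and $u\le0$, its solution is $\psi_{T-r}=-\dot\phi(r)/(b\phi(r))$, where
\[
\phi(r)=e^{-r/2}\Big(\cosh\omega r
+\big(\tfrac12-bu\big)\frac{\sinh\omega r}\omega\Big),
\qquad\omega=\sqrt{b+\tfrac14}.
\]
By \eqref{E:F} and \eqref{E:mean}, $\la e^{u\lambda},\bar\mu_T\ra=1/\phi(T)$.
Thus, in the variable $\lambda$, the measure $\bar\mu_T$ is a positive multiple
of the exponential law with rate $c_b=(\omega\coth\omega T+\frac12)/b$. Choose
$b$ so large that $c_b<c$.

Take a smooth nonnegative function supported in the unit ball of $\R^6$ and
positive at the origin, and let $f_k$ be its translate to $(\pp,\ell_k)$. Then
$\|f_k\|_{W^J_0}\le C(1+\ell_k)^Je^{-c\ell_k}$. For large $k$, however,
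$\la f_k,\mu^N_T\ra=0$ and $\la f_k,\bar\mu_T\ra\ge e^{-c_b\ell_k}/C$. Hence
$\Xi^N_T$ is not a bounded functional on $W^J_0$.
\end{proof}

Among the weights of \citet{SSG} with $\inf|\rho|>0$, Theorem \ref{T:main} thus
covers exactly those for which the convergence holds in every model.

\begin{thebibliography}{99}

\bibitem[Aldous(1978)]{Aldous}
Aldous, D. (1978). Stopping times and tightness. \emph{Ann. Probab.} 6,
335--340.

\bibitem[Budhiraja, Kira and Saha(2014)]{BKS}
Budhiraja, A., E. Kira and S. Saha (2014). Central limit results for
jump-diffusions with mean field interaction and a common factor.
arXiv:1405.7682.

\bibitem[Doss(1977)]{Doss}
Doss, H. (1977). Liens entre \'equations diff\'erentielles stochastiques et
ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13, 99--125.

\bibitem[Duffie, Pan and Singleton(2000)]{DPS}
Duffie, D., J. Pan and K. Singleton (2000). Transform analysis and asset pricing
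for affine jump-diffusions. \emph{Econometrica} 68, 1343--1376.

\bibitem[Fernandez and M\'el\'eard(1997)]{FM}
Fernandez, B. and S. M\'el\'eard (1997). A Hilbertian approach for fluctuations
on the McKean--Vlasov model. \emph{Stochastic Process. Appl.} 71, 33--53.

\bibitem[Giesecke, Spiliopoulos and Sowers(2013)]{GSS}
Giesecke, K., K. Spiliopoulos and R. B. Sowers (2013). Default clustering in
large portfolios: typical events. \emph{Ann. Appl. Probab.} 23, 348--385.

\bibitem[Giesecke, Spiliopoulos, Sowers and Sirignano(2015)]{GSSS}
Giesecke, K., K. Spiliopoulos, R. B. Sowers and J. A. Sirignano (2015). Large
portfolio asymptotics for loss from default. \emph{Math. Finance} 25, 77--114.

\bibitem[Joffe and M\'etivier(1986)]{JM}
Joffe, A. and M. M\'etivier (1986). Weak convergence of sequences of
semimartingales with applications to multitype branching processes.
\emph{Adv. Appl. Probab.} 18, 20--65.

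\bibitem[Jourdain and Tse(2020)]{JT}
Jourdain, B. and A. Tse (2020). Central limit theorem over non-linear
functionals of empirical measures with applications to the mean-field
fluctuation of interacting particle systems. arXiv:2002.01458.

\bibitem[Kurtz and Protter(1991)]{KP}
Kurtz, T. G. and P. Protter (1991). Weak limit theorems for stochastic integrals
and stochastic differential equations. \emph{Ann. Probab.} 19, 1035--1070.

\bibitem[Kurtz and Xiong(2004)]{KX}
Kurtz, T. G. and J. Xiong (2004). A stochastic evolution equation arising from
the fluctuations of a class of interacting particle systems.
\emph{Commun. Math. Sci.} 2, 325--358.

\bibitem[Nikolaev(2025)]{Nikolaev}
Nikolaev, P. (2025). Fluctuation behaviour for interacting particle systems with
common noise. arXiv:2504.05044.

\bibitem[Podolskij and Wunderlich(2026)]{PW}
Podolskij, M. and F. Wunderlich (2026). A functional central limit theorem for
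particle systems under polynomial growth conditions, with applications to
statistics. arXiv:2610.34347.

\bibitem[Shao and Zhao(2025)]{SZ}
Shao, Y. and X. Zhao (2025). The fluctuation behaviour of the stochastic point
vortex model with common noise. arXiv:2501.06850.

\bibitem[Spiliopoulos, Sirignano and Giesecke(2014)]{SSG}
Spiliopoulos, K., J. A. Sirignano and K. Giesecke (2014). Fluctuation analysis
for the loss from default. \emph{Stochastic Process. Appl.} 124, 2322--2362.
Results are numbered as in arXiv:1304.1420.

\bibitem[Stein(1970)]{Stein}
Stein, E. M. (1970). \emph{Singular Integrals and Differentiability Properties
of Functions}. Princeton University Press.

\bibitem[Sussmann(1978)]{Sussmann}
Sussmann, H. J. (1978). On the gap between deterministic and stochastic ordinary
differential equations. \emph{Ann. Probab.} 6, 19--41.

\bibitem[Wang, Zhao and Zhu(2023)]{WZZ}
Wang, Z., X. Zhao and R. Zhu (2023). Gaussian fluctuations for interacting
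particle systems with singular kernels. \emph{Arch. Ration. Mech. Anal.} 247.

\bibitem[Yamada and Watanabe(1971)]{YW}
Yamada, T. and S. Watanabe (1971). On the uniqueness of solutions of stochastic
differential equations. \emph{J. Math. Kyoto Univ.} 11, 155--167.

\end{thebibliography}

\end{document}
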